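\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vbar}{\overline V}
\newcommand{\Mbar}{\overline M}
\newcommand{\Nbar}{\overline N}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ORD}{\mathrm{ORD}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
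\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\title{Less closure suffices in extensions with the approximation and cover properties, but countable closure does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E55, 03E40. Keywords: Large cardinals, forcing, lifting property.}}

\begin{abstract}
Suppose that $V\of\Vbar$ satisfies the $\delta$ approximation and cover properties, and also the $\nu$ cover property for some uncountable regular $\nu<\delta$. Then every embedding $j:\Vbar\to\Nbar$ in $\Vbar$ with critical point above $\delta$ and $\Nbar^{<\delta}\of\Nbar$ restricts to an embedding amenable to $V$. This amount of closure is optimal. Hamkins proved the conclusion from $\Nbar^\delta\of\Nbar$ and asked whether $\Nbar^{<\delta}\of\Nbar$ is always enough. It is not: relative to large cardinals, one Cohen real can add a countably closed embedding that lifts no embedding of the ground model.
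\end{abstract}

\section{Introduction}

By the theorem of L\'evy and Solovay \cite{LS67}, the ultrapower embeddings of a small forcing extension all come from the ground model. Building on \cite{HW00,Ham01}, Hamkins \cite{Ham03} extended this to every extension $V\of\Vbar$ with the $\delta$ approximation and cover properties. If $j:\Vbar\to\Nbar$ is an embedding in $\Vbar$ with $\delta<\cp(j)$ and $\Nbar^\delta\of\Nbar$, then $j$ maps $V$ into $\Nbar\cap V$, and $j\restrict V$ is amenable to $V$. Examples show that some closure is needed. Hamkins asked whether $\Nbar^{<\delta}\of\Nbar$ would do, and he singled out the case $\delta=\omega_1$ of countably closed embeddings.

Later work has clarified the hypotheses on the extension \cite{Kru19,Gol20}. There are also Woodin's universality theorems for extenders \cite{Woo19}, which trade closure for the assumption that the relevant part of the target model already lies in $V$. To our knowledge the question about closure has remained open.

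The Main Theorem below reduces the closure to $\Nbar^{<\delta}\of\Nbar$ whenever the cover property also holds at some uncountable regular $\nu<\delta$. That proviso is automatic if $\delta$ is the successor in $V$ of an uncountable regular cardinal of $\Vbar$. It is also automatic for proper forcing when $\delta>\omega_1$. For embeddings of the universe, Hamkins's theorem is a special case. The new proof also dispenses with his assumption that the domain of the embedding contains $P(\delta)$, and it gives information when the critical point is $\delta$ itself.

Two counterexamples mark the limits of the theorem. Theorem~\ref{sharp} shows that the closure cannot be reduced again. Theorem~\ref{counter} shows that $\nu$ must be uncountable, and answers Hamkins's question in the negative: after adding a single Cohen real there can be an embedding with $\Nbar^\omega\of\Nbar$ whose restriction to $V$ is not amenable to $V$. Consider, then, extensions with the $\mu^+$ approximation property and the $\mu$ and $\mu^+$ cover properties, for regular $\mu$. Closure under $\mu$ sequences guarantees lifting for every uncountable $\mu$, and it consistently fails to do so for $\mu=\omega$. We do not settle the case in which $\delta>\omega_1$ and the cover property fails at every uncountable regular cardinal below $\delta$.

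\section{The Main Theorem}

We follow the conventions of \cite{Ham03}. Thus $V\of\Vbar$ are transitive class models of ZFC, and a \emph{model of set theory} is a model of a fixed large finite fragment of ZFC. We write $f[x]$ for the image of $x$ under $f$, and $e_y$ for the increasing enumeration of a set of ordinals $y$.

\begin{definition}
Let $M\of N$ be transitive. The \emph{$\delta$ approximations} to $A\of M$ are the sets $A\cap a$, where $a\in M$ and $|a|^M<\delta$. The pair has the \emph{$\delta$ approximation property} if each $A\in N$ with $A\of M$ whose $\delta$ approximations lie in $M$ is itself in $M$. It has this property \emph{for classes} if the same holds with classes of $N$ and $M$ in place of elements.
\end{definition}

\begin{definition}
The pair $M\of N$ has the \emph{$\delta$ cover property} if each $A\in N$ with $A\of M$ and $|A|^N<\delta$ is contained in some $B\in M$ with $|B|^M<\delta$.
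\end{definition}

\begin{maintheorem}\label{main}
Let $\nu<\delta$ be uncountable regular cardinals of $\Vbar$, and let $V\of\Vbar$ satisfy the $\delta$ approximation property and the $\nu$ and $\delta$ cover properties. Let $\Mbar$ be a transitive set or class of $\Vbar$ such that $\Mbar$ and $M=\Mbar\cap V$ are models of set theory. Let $j:\Mbar\to\Nbar$ be a cofinal elementary embedding, possibly external, into a transitive $\Nbar\of\Vbar$, with $\delta<\cp(j)$. Assume that $\Mbar^{<\delta}\of\Mbar$ and $\Nbar^{<\delta}\of\Nbar$ in $\Vbar$, and put $N=\bigcup j[M]$. Then:
\begin{enumerate}
\item If $\Mbar\in\Vbar$, then $M\in V$.
\item $N=\Nbar\cap V$.
\item If $j$ is amenable to $\Vbar$, then $j\restrict M:M\to N$ is amenable to $V$. If $j\in\Vbar$, then $j\restrict M\in V$.
\item If $j$ and $M$ are classes of $\Vbar$ and the $\delta$ approximation property holds for classes, then $j\restrict M$ is a class of $V$.
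\end{enumerate}
\end{maintheorem}

\begin{proof}
Call a set \emph{small} if it has size less than $\delta$ in $\Vbar$. As in \cite{Ham03}, the map $j\restrict M:M\to N$ is elementary, and $N$ is the union of the transitive sets $j(V_\beta^M)$. The new step is Lemma~\ref{key}. The other lemmas follow Hamkins's proof, and we include them to show that they survive the weaker hypotheses.

If $a\in V$ is small, then $a\cap M=a\cap\Mbar$ belongs to $\Mbar$ by closure. So it equals $a\cap V_\beta^M$ for some $\beta\in M$, and therefore it lies in $\Mbar\cap V=M$. By closure again, its enumerations in $V$ of length less than $\delta$ lie in $M$. In particular all $\delta$ approximations to $M$ are in $V$, which proves statement 1.

\begin{sublemma}\label{transfer}
The pair $N\of\Nbar$ has the $\delta$ approximation and cover properties, and $N\of\Vbar$ has the $\delta$ cover property.
\end{sublemma}

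\begin{proof}
Suppose $A\in\Mbar$ and $A\of M$. By the preceding paragraph, the approximations to $A$ over $V$ are approximations over $M$, and a small cover of $A$ in $V$ traces on $M$ to a small cover in $M$. Hence $M\of\Mbar$ has both properties.

For a fixed $B\in M$, their restriction to subsets of $B$ is a statement in $\Mbar$ about $B$, $\delta$ and sets of $M$ such as $P(B)^M$. Applying $j$, which fixes $\delta$, gives the properties for subsets of $j(B)$. Since $j$ is cofinal, this accounts for all subsets of $N$ in $\Nbar$. Finally, each small subset of $N$ in $\Vbar$ belongs to $\Nbar$ and has size less than $\delta$ there.
\end{proof}

\begin{sublemma}\label{bounded}
The models $V$ and $N$ have the same bounded subsets of $\delta$.
\end{sublemma}

\begin{proof}
A bounded subset $a$ of $\delta$ in $\Vbar$ lies in $\Mbar$ and is fixed by $j$. So $a\in V$ if and only if $a\in M$, if and only if $j(a)\in N$.
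\end{proof}

Hamkins next alternates $\delta$ times between $V$ and $N$ and needs the union to lie in $\Nbar$. We alternate only $\nu$ times. The union may then belong to neither model, and we compensate with an induction. The next lemma uses only the cover properties and Lemma~\ref{bounded}. Cover properties at two cardinals are also combined, for a different purpose, in Shelah's work on strong covering \cite{She00}.

\begin{sublemma}\label{key}
The models $V$ and $N$ have the same small subsets of $\ORD^N$.
\end{sublemma}

\begin{proof}
It suffices to show that small sets of ordinals in $N$ belong to $V$. For suppose this is known, and let $a\of\ORD^N$ be a small set in $V$. Cover $a$ by a small set of ordinals $D\in N$. Then $D\in V$, so $e_D^{-1}[a]$ is a bounded subset of $\delta$ in $V$. It therefore lies in $N$, and so does $a$.

Assume towards a contradiction that $\lambda$ is least such that some small $A\of\lambda$ lies in $N\setminus V$. Clearly $\lambda$ is a limit ordinal. In $\Vbar$, use the $\delta$ cover properties and the regularity of $\delta$ to choose small subsets of $\lambda$
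\[
A=D_0\of C_0\of D_1\of C_1\of\cdots\of D_\alpha\of C_\alpha\of\cdots\of D_\nu,
\]
with $D_\alpha\in N$ and $C_\alpha\in V$. Let $\pi:\theta\to\lambda$ enumerate $D_\nu$ in increasing order, so that $\theta<\delta$, and put $d_\alpha=\pi^{-1}[D_\alpha]$. Each $d_\alpha$ is in $V$ by Lemma~\ref{bounded}, and
\begin{equation}\label{alternate}
\pi[d_\alpha]\of C_\alpha\of\pi[d_{\alpha+1}]\qquad(\alpha<\nu).
\end{equation}
For $\xi<\lambda$, let $\pi_\xi$ be the initial segment of $\pi$ enumerating $D_\nu\cap\xi$. By the minimality of $\lambda$, each $\pi_\xi$ is in $V$. We show that $A=\pi[d_0]$ is in $V$, distinguishing two cases according to the cofinality of $\lambda$ in $\Vbar$.

\emph{Case 1: $\cof(\lambda)<\nu$.} By the $\nu$ cover property there is a set $X\in V$ of size less than $\nu$ that contains $\pi_\xi$ for cofinally many $\xi$. We may assume that its members are increasing functions from ordinals into $\lambda$. Say that $\sigma\in X$ \emph{fits} $\alpha<\nu$ if
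\[
\sigma[d_\alpha]\of C_\alpha\qquad\text{and}\qquad C_\alpha\cap\sup\ran\sigma\of\sigma[d_{\alpha+1}].
\]
By (\ref{alternate}), every $\pi_\xi$ fits every $\alpha$.

Let $d=\bigcup_{\alpha<\nu}d_\alpha$ and $Z=\bigcup_{\alpha<\nu}C_\alpha=\pi[d]$. If $\sigma$ fits unboundedly many $\alpha$, then it maps the initial segment $d\cap\dom\sigma$ of $d$ onto an initial segment of $Z$. Being increasing, it agrees there with $\pi$, and so $\sigma[d_0]\of A$. Since $|X|<\nu$ and $\nu$ is regular, there is $\alpha<\nu$ such that every $\sigma\in X$ fitting $\alpha$ fits unboundedly many ordinals. Then
\[
A=\bigcup\{\sigma[d_0]\mid\sigma\in X\text{ fits }\alpha\}.
\]
This defines $A$ in $V$ from $X$, $d_0$, $d_\alpha$, $d_{\alpha+1}$ and $C_\alpha$.

\emph{Case 2: $\cof(\lambda)\geq\nu$.} As $\nu$ is uncountable, there are sets $X\of P(\theta)$ and $Y\of P(\lambda)$ in $V$, of size less than $\nu$, with $d_n\in X$ and $C_n\in Y$ for all $n<\omega$. Consider the relations $\pi[x]\of y$ and $y\of\pi[x]$ for $x\in X$ and $y\in Y$. Each failure of one of them is witnessed by an ordinal below $\lambda$, and there are fewer than $\cof(\lambda)$ pairs. So for some $\xi<\lambda$ the relations are equivalent to $\pi_\xi[x]\of y$ and $y\cap\xi\of\pi_\xi[x]$ respectively. In particular they belong to $V$.

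By (\ref{alternate}), there is in $\Vbar$ a sequence of pairs $(x_n,y_n)\in X\times Y$ with
\[
x_0=d_0\qquad\text{and}\qquad\pi[x_n]\of y_n\of\pi[x_{n+1}]\quad(n<\omega).
\]
By the absoluteness of well-foundedness, there is such a sequence in $V$. For this sequence $x=\bigcup_nx_n$ and $y=\bigcup_ny_n$ are in $V$, and $\pi[x]=y$. So $\pi\restrict x$ is the order isomorphism between two sets of $V$. It lies in $V$, and hence so does $A$.
\end{proof}

\begin{sublemma}\label{equal}
$N=\Nbar\cap V$.
\end{sublemma}

\begin{proof}
Let $A\in N$ be a set of ordinals. If $a\in V$ is small, then $a\cap(\sup A+1)\in N$ by Lemma~\ref{key}. So $A\cap a\in N$, and $A\cap a\in V$ by the same lemma. Thus $A\in V$ by the approximation property. Every set in $N$ is coded there by a set of ordinals, so $N\of V$.

Conversely, let $A\in\Nbar\cap V$, and assume by $\in$-induction that $A\of N$. Let $a\in N$ be small, and enumerate it in $N$ in length less than $\delta$. The enumeration is in $V$, so the indices of $A\cap a$ form a bounded subset of $\delta$ in $V$. This set is in $N$, and therefore $A\cap a\in N$. By Lemma~\ref{transfer}, $A\in N$.
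\end{proof}

\begin{sublemma}\label{amenable}
All $\delta$ approximations to $j\restrict M$ over $V$ are in $V$.
\end{sublemma}

\begin{proof}
It is enough to see that $j\restrict(a\cap M)\in V$ for small $a\in V$. Let $s\in M$ enumerate $a\cap M$ in length less than $\delta$. Then $j\circ s=j(s)\in N\of V$, and $j\restrict(a\cap M)$ is recovered from $s$ and $j\circ s$.
\end{proof}

Statement 2 is Lemma~\ref{equal}. Statements 3 and 4 follow from Lemma~\ref{amenable} and the approximation property.
\end{proof}

\begin{remark}
For embeddings $j:\Vbar\to\Nbar$, the Main Theorem contains the theorem of \cite{Ham03}. Suppose the $\delta$ approximation and cover properties hold, with $\delta$ regular and uncountable. A subset of $V$ of size $\delta$ is covered by the union of an increasing $\delta$ chain of sets in $V$ of size less than $\delta$, and this union is in $V$ by approximation. So the $\delta^+$ cover property holds, as Hamkins and Reitz have observed. The $\delta^+$ approximation property is immediate, and $j$ fixes $\delta^+$. Now apply the Main Theorem to the pair $\delta<\delta^+$.
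\end{remark}

\begin{remark}\label{variant}
The $\nu$ cover property may be replaced by the assumption that, for some infinite cardinal $\gamma<\delta$, each subset of $V$ of size $\gamma$ in $\Vbar$ has an infinite subset in $V$. This holds for Prikry forcing with $\gamma=\omega_1$. To see that it suffices, run the chain in Lemma~\ref{key} to length $\gamma$. If two of the sets $C_\alpha$ coincide, then some $D_\alpha$ is in $V$, and so is $A$. Otherwise some infinite set of pairs $(d_\alpha,C_\alpha)$ is in $V$. Its first $\omega$ members under inclusion give sets $x\supseteq d_0$ and $y=\pi[x]$ in $V$, as in Case 2.
\end{remark}

\section{Consequences of the Main Theorem}

In this section and the next, $N$ always denotes $\bigcup j[V]$. Note that if $j\restrict V$ is amenable to $V$, then $N\of V$. We begin with situations in which the additional cover property comes for free.

\begin{corollary}\label{free}
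Let $\delta$ be regular in $\Vbar$, and let $V\of\Vbar$ satisfy the $\delta$ approximation and cover properties. Assume one of the following.
\begin{enumerate}
\item $\delta=(\mu^+)^V$, where $\mu$ is regular and uncountable in $\Vbar$.
\item $\delta>\omega_1$, and $\Vbar$ is an extension by proper forcing.
\item $\Vbar$ is an extension by $\nu$-c.c.\ forcing, for some uncountable regular $\nu<\delta$.
\end{enumerate}
If $j:\Vbar\to\Nbar$ is an embedding in $\Vbar$ with $\delta<\cp(j)$ and $\Nbar^{<\delta}\of\Nbar$, then $N=\Nbar\cap V$ and $j\restrict V$ is amenable to $V$.
\end{corollary}

\begin{proof}
In the first case, a subset of $V$ of size less than $\mu$ is covered by the range of a $\mu$ sequence in $V$. By regularity it is covered by the range of a proper initial segment, so the $\mu$ cover property holds. The other two cases give the $\omega_1$ and the $\nu$ cover property.
\end{proof}

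A forcing has a \emph{closure point} at $\mu$ if it is a nontrivial forcing of size at most $\mu$ followed by a ${\leq}\mu$ strategically closed one. Such forcing has the $\mu^+$ approximation and cover properties \cite[Lemma 13]{Ham03}, and the theorem of \cite{Ham03} applies to embeddings closed under $\mu^+$ sequences. Corollary~\ref{free} lowers this by one cardinal.

\begin{corollary}\label{closurepoint}
Suppose that $\Vbar$ is obtained by forcing with a closure point at $\mu$, and that $\mu$ is regular and uncountable in $\Vbar$. If $j:\Vbar\to\Nbar$ is an embedding in $\Vbar$ with $\mu<\cp(j)$ and $\Nbar^\mu\of\Nbar$, then $j\restrict V$ is amenable to $V$.
\end{corollary}

Because Lemma~\ref{key} does not use approximation, part of the theorem persists when the critical point is $\delta$.

\begin{corollary}\label{critical}
Let $\delta$ be regular in $\Vbar$. Suppose that $V\of\Vbar$ has the $\delta$ approximation property, and the $\mu$ cover property for unboundedly many $\mu<\delta$ that are regular in $\Vbar$. If $j:\Vbar\to\Nbar$ is an embedding in $\Vbar$ with $\cp(j)=\delta$ and $\Nbar^{<\delta}\of\Nbar$, then $N\of V$ and $j\restrict V$ is amenable to $V$.
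\end{corollary}

\begin{proof}
Take uncountable regular $\nu<\mu<\delta$ at which the cover property holds. The cover part of Lemma~\ref{transfer} and Lemmas~\ref{bounded} and~\ref{key} apply with $\mu$ in place of $\delta$. Since $\mu$ can be arbitrarily large below $\delta$, the models $V$ and $N$ have the same sets of ordinals of size less than $\delta$. The first half of Lemma~\ref{equal} now gives $N\of V$, and Lemma~\ref{amenable} gives amenability.
\end{proof}

We close the section by showing that the closure in the Main Theorem is optimal. If $\mu=\mu^{<\mu}$ is uncountable, then Corollary~\ref{closurepoint} applies to the forcing $\Add(\mu,1)$ adding a Cohen subset of $\mu$, so closure under $\mu$ sequences suffices. Closure under shorter sequences need not.

\begin{theorem}\label{sharp}
Suppose that $\mu<\kappa$ is regular and $\kappa$ is $2^\kappa$ supercompact. There is a forcing extension $V$, with no new $\mu$ sequences, having the following property. If $A$ is $V$-generic for $\Add(\mu,1)$, then $V[A]$ has an embedding $j:V[A]\to\Nbar$ with $\cp(j)=\kappa$, $\Nbar^{<\mu}\of\Nbar$ and $N\not\of V$.
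\end{theorem}

\begin{proof}
Let $V_0$ be the original universe and $i:V_0\to M$ a $2^\kappa$ supercompactness embedding. Let $\P$ be the Easton product of the posets $\Add((2^\alpha)^+,1)$ for inaccessible $\alpha\in(\mu,\kappa)$, and let $V=V_0[G]$ be an extension by $\P$. Then $i(\P)\cong\P\times\Q$, where $\Q$ is ${\leq}2^\kappa$ closed in $M$ and hence in $V_0$.

In $V_0$ we choose conditions $q_s\in\Q$ for $s\in2^{<\mu}$, taking lower bounds at limit levels. Given the conditions up to level $\alpha$, let $a_\alpha=(\kappa,\langle q_s\mid s\in2^{\leq\alpha}\rangle)$, which is in $i(V_\kappa)$, and let
\[
X_\alpha=\{i(f)(a_\alpha)\mid f\text{ is a function on }V_\kappa\}\prec M.
\]
At most $2^\kappa$ open dense subsets of $\Q$ belong to $X_\alpha$. For $s$ of length $\alpha$, choose incompatible $q_{s0},q_{s1}\leq q_s$ lying in all of them. The models $X_\alpha$ increase. Let $\pi$ collapse their union to a transitive $M_0$, and let $j_0=\pi\circ i$.

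View $A$ as a function from $\mu$ to $2$. The conditions $\pi(q_{A\restrict\alpha})$ generate an $M_0$-generic filter $H\of\pi(\Q)$. Since $M_0[H]$ has no new subsets of $\kappa$, the filter $G$ is generic over $M_0[H]$, and $A$ is generic over $M_0[H][G]$. So $j_0$ lifts to $j:V[A]\to\Nbar=M_0[G\times H][A]$.

Each element of $\Nbar$ has the form $j(f)(\pi(a_\alpha))$ with $f\in V[A]$, for all sufficiently large $\alpha<\mu$. For fewer than $\mu$ elements a single $\alpha$ serves, and combining the functions shows that $\Nbar^{<\mu}\of\Nbar$. Finally $H\in N$, while $A$ can be read off from $H$ and the sequence $\langle\pi(q_s)\mid s\in 2^{<\mu}\rangle\in V_0$. Hence $H\notin V$.
\end{proof}

\section{The Case of Countable Closure}

When $\delta=\omega_1$ there is no room for $\nu$, and Lemma~\ref{key} has no way to treat ordinals of cofinality $\omega$. We now show that the obstacle is real. Adding a Cohen real has a closure point at $\omega$, so it satisfies the $\omega_1$ approximation and cover properties.

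\begin{theorem}\label{counter}
Suppose that $\kappa$ is a supercompact limit of supercompact cardinals. There is a forcing extension $V$ having the following property. If $c$ is a Cohen real over $V$, then $V[c]$ has a definable embedding $j:V[c]\to\Nbar$ with $\cp(j)=\kappa$ and $\Nbar^\omega\of\Nbar$ for which $N\not\of V$. In particular, $j\restrict V$ is not amenable to $V$.
\end{theorem}

The proof starts from a model $K[g]$ in which a cardinal $\lambda$ has been made singular. Using $c$, we replace $g$ by another generic $h$. The countable subsets of $\lambda$ in $K[h]$ will be cofinal among those of $V[c]$, but they will not all be in $V$. These sets then index a directed system of ultrapowers.

\begin{definition}
In a model $K$ of ZFC, let $\lambda$ be an uncountable cardinal and let $\rho>\lambda$ be weakly compact. An outer model \emph{exhausts} $K$ if every ordinal below $\rho$ is there a countable union of sets that lie in $K$ and have size less than $\lambda$ in $K$. A \emph{$(\lambda,\rho)$ collapse} of $K$ is a $\rho$-c.c.\ complete Boolean algebra of size $\rho$ that adds no bounded subsets of $\lambda$ and forces the extension to exhaust $K$.
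\end{definition}

We identify posets with their completions. Our example is $\Col(\lambda,{<}\rho)$ followed by Prikry forcing at $\lambda$, when $\lambda$ is measurable after the first step. The first step writes each $\xi<\rho$ as the union of an increasing $\lambda$ chain of ground model sets of size less than $\lambda$, and the Prikry sequence selects a cofinal $\omega$ chain.

Let $\B$ be a $(\lambda,\rho)$ collapse of $K$. We may take its underlying set to be $\rho$, and we put $\B_\xi=\B\cap\xi$. The following standard observations will be used repeatedly.
\begin{enumerate}
\item[(a)] The set $S$ of inaccessible $\xi\in(\lambda,\rho)$ for which $\B_\xi$ is a $\xi$-c.c.\ complete subalgebra of $\B$ is stationary. Indeed, the chain condition is a $\Pi^1_1$ property. It therefore reflects to stationarily many inaccessible $\xi$ with $(V_\xi,\in,\B_\xi)\prec(V_\rho,\in,\B)$, and at such $\xi$ the join of each antichain of $\B_\xi$ lies in $\B_\xi$.
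\item[(b)] $\B$ is still a $(\lambda,\rho)$ collapse after adding a Cohen real. The quotient of $\B$ by a generic filter on a complete subalgebra of size less than $\rho$ is a $(\lambda,\rho)$ collapse of the intermediate model.
\item[(c)] If $g\of\B$ is generic and $x\in K[g]$ is a bounded subset of $\rho$, then $K[x]$ is the extension by a complete subalgebra of some $\B_\xi$. So $K[g]$ is an extension of $K[x]$ by a $(\lambda,\rho)$ collapse.
\item[(d)] $\B$ has maximal antichains of every nonzero size below $\rho$, since it gives cofinality $\omega$ to every regular cardinal in $[\lambda,\rho)$.
\end{enumerate}

The next two lemmas are analogues of Solovay's facts about the L\'evy collapse \cite{Sol70}. Related constructions for Prikry type forcing appear in \cite{Shi15,DPT24}.

\begin{lemma}\label{generic}
Let $\B$ be a $(\lambda,\rho)$ collapse of $K$, and let $\C\of\B$ be a complete subalgebra of size less than $\rho$. In any model exhausting $K$ there is a countable family of dense subsets of $\B$, each in $K$, such that every filter meeting them all has a $K$-generic trace on $\C$. In particular, such a model has a $K$-generic filter on $\C$ through any given condition.
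\end{lemma}

\begin{proof}
In $K$ there are fewer than $\rho$ maximal antichains of $\C$. In the exhausting model, write the set of them as $\bigcup_n\mathcal A_n$, where $\mathcal A_n\in K$ has size less than $\lambda$. Fix a $\B$-name for a sequence $\langle T_k\mid k<\omega\rangle$ of sets in $K$, each of size less than $\lambda$, whose union is $\C$.

In an extension by $\B$, let $a_A$ be the member of the antichain $A$ in the generic filter, and let $k_A$ be least with $a_A\in T_{k_A}$. The sets
\[
\{(A,k_A)\mid A\in\mathcal A_n\}\qquad\text{and}\qquad\{(A,a_A)\mid A\in\mathcal A_n,\ k_A=k\}
\]
are contained in $\mathcal A_n\times\omega$ and $\mathcal A_n\times T_k$ respectively. They lie in $K$, because no bounded subsets of $\lambda$ are added. So the set $D_{n,k}$ of conditions deciding both of them is dense.

Suppose a filter meets every $D_{n,k}$, and let $A\in\mathcal A_n$. Some condition in the filter decides that $k_A=k$. A stronger one, below a member of $D_{n,k}$, decides $a_A$ and so lies below a member of $A$. Thus the filter meets $A$.
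\end{proof}

\begin{lemma}\label{absorb}
Let $\B$ be a $(\lambda,\rho)$ collapse of $M$. Let $R$ be an extension of $M$ by a possibly different $(\lambda,\rho)$ collapse, and let $x\in R$ be a bounded subset of $\rho$. There is a complete subalgebra $\A\of\B$ of size less than $\rho$ with the following property. Every complete subalgebra $\A'$ of size less than $\rho$ with $\A\of\A'\of\B$ has an $M$-generic filter $h\in R$ such that $x\in M[h]$.
\end{lemma}

\begin{proof}
Write $R=M[d]$ with $d$ generic for the collapse $\D$. Choose a complete subalgebra $\C\of\D$ of size less than $\rho$ with $x\in M[d\cap\C]$. Extensions by $\B$ exhaust $M$. By Lemma~\ref{generic}, applied to $\C\of\D$, they contain $M$-generic filters on $\C$ through each nonzero $p\in\C$.

By (d), there is a maximal antichain $\{b_p\mid 0\neq p\in\C\}$ of $\B$. Mixing gives a $\B$-name $\dot e$ for an $M$-generic filter on $\C$ such that $b_p\Vdash p\in\dot e$. The map $\iota(p)=\|p\in\dot e\|$ is then a complete embedding of $\C$ into $\B$. Let $\A$ be its range.

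The filter $e=\iota[d\cap\C]$ is $M$-generic for $\A$, and $x\in M[e]\of R$. By (b), $\B/e$ is a $(\lambda,\rho)$ collapse of $M[e]$, and $R$ exhausts $M[e]$. Lemma~\ref{generic} therefore gives an $M[e]$-generic filter on $\A'/e$ in $R$. Its preimage in $\A'$ is the required $h\supseteq e$.
\end{proof}

We now assemble a generic filter from such pieces. The device of working along a club of reflection points, so that the chain condition takes care of limit stages, is borrowed from Woodin's proof of $\Sigma^2_1$ absoluteness; see \cite{Lar04}.

\begin{lemma}\label{twist}
Let $\B$ be a $(\lambda,\rho)$ collapse of $K$, let $g\of\B$ be generic, and let $b\in g$. Assume that $K[g]$ has a countable subset of $\lambda$ not in $K$. Let $W$ be a forcing extension of $K[g]$ with no new subsets of $\rho$. Then $W$ has an extension $V$, by forcing of size $\rho$, having the following property. If $c$ is a Cohen real over $V$, then $V[c]$ contains a $K$-generic $h\of\B$ with $b\in h$ such that:
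\begin{enumerate}
\item Every countable subset of $\lambda$ in $V[c]$ is contained in a countable subset of $\lambda$ in $K[h]$.
\item Some countable subset of $\lambda$ in $K[h]$ is not in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W$ the cardinal $\rho$ is regular. The set $S$ from (a) is still stationary, by the chain condition, and its members have cofinality $\omega$. Force over $W$ with the countable closed subsets of $S$, ordered by end extension.

This forcing, which goes back to \cite{Fri74}, adds no $\omega$ sequences. To meet countably many dense sets, take a countable elementary submodel $X$ containing them with $\sup(X\cap\rho)\in S$. Meet them inside $X$ by conditions whose maxima approach that supremum, and add the supremum on top. So the generic set $C\of S$ is closed and unbounded in $\rho$ and has order type $\omega_1$. Let $V=W[C]$, let $c$ be Cohen over $V$, and put $R=K[g][c]$.

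A Cohen name for an $\omega$ sequence may be taken to be countable. Hence $V[c]$ adds no $\omega$ sequences over $W[c]$, and $W[c]$ has the same subsets of $\rho$ as $R$. It follows that
\begin{equation}\label{unions}
\text{countable unions in $V[c]$ of subsets of $\rho$ from $R$ belong to $R$.}
\end{equation}
Also, an extension of $K$ by a complete subalgebra of $\B$ has no new reals, so $c$ is Cohen over it. Thus $K$-generic filters on these algebras are $K[c]$-generic.

In $V[c]$ we construct a continuous increasing sequence $\langle\xi_\alpha\mid\alpha<\omega_1\rangle$ in $C$ and an increasing chain of $K$-generic filters $h_\alpha\of\B_{\xi_\alpha}$. We require that
\[
h_\alpha\in R\qquad\text{and}\qquad g\cap\xi_\alpha\in K[c][h_{\alpha+1}].
\]

\emph{The first stage.} Strengthening $b$ within $g$, we may suppose that it forces $\dot s$ to be a countable subset of $\lambda$ not in $K$. Choose $\xi_0\in C$ so that $\B_{\xi_0}$ contains $b$ and all the values $\|\zeta\in\dot s\|$ for $\zeta<\lambda$. Let $\langle D_n\mid n<\omega\rangle\in K[g]$ list the dense sets given by Lemma~\ref{generic} for $\B_{\xi_0}$.

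In $K[g]$, choose conditions $b_t\leq b$ for $t\in2^{<\omega}$, decreasing along branches, with $b_t$ below a member of $D_{|t|}$. Arrange that $b_{t0}$ and $b_{t1}$ decide some statement $\zeta_t\in\dot s$ in opposite ways. Let $h_0\in R$ be the trace on $\B_{\xi_0}$ of the filter generated by the conditions $b_{c\restrict n}$. It is $K$-generic, contains $b$, and determines the value $s$ of $\dot s$. The real $c$ is definable from $s$ and the tree of conditions, so $s\notin V$. This secures statement 2.

\emph{Successor stages.} Let $M=K[c][h_\alpha]$. By (b) and (c), the quotient $\B/h_\alpha$ is a $(\lambda,\rho)$ collapse of $M$, and $R$ is an extension of $M$ by a $(\lambda,\rho)$ collapse. Apply Lemma~\ref{absorb} with $x=g\cap\xi_\alpha$ to obtain $\A$. By the chain condition, there is $\xi_{\alpha+1}>\xi_\alpha$ in $C$ such that the completion of $\B_{\xi_{\alpha+1}}/h_\alpha$ contains $\A$. The lemma supplies a generic filter on this quotient in $R$, and this yields $h_{\alpha+1}$.

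\emph{Limit stages.} Let $\xi_\beta=\sup_{\alpha<\beta}\xi_\alpha$ and $h_\beta=\bigcup_{\alpha<\beta}h_\alpha$. Then $h_\beta\in R$ by (\ref{unions}). Since $\xi_\beta\in C\of S$, each maximal antichain of $\B_{\xi_\beta}$ in $K$ is contained in some $\B_{\xi_\alpha}$ with $\alpha<\beta$. So $h_\beta$ is $K$-generic.

The $\xi_\alpha$ are cofinal in $\rho$, so the same argument shows that $h=\bigcup_{\alpha<\omega_1}h_\alpha$ is $K$-generic for $\B$. An $\omega$ sequence from $\lambda$ in $V[c]$ lies in $R$. By the chain condition it lies in some $K[g\cap\xi_\alpha][c]$, and hence in $K[h][c]$. Its range is therefore covered by a countable set in $K[h]$.
\end{proof}

To turn $h$ into an embedding, we attach ultrafilters to the countable subsets of $\lambda$. Write $[\kappa]^\eta$ for the set of increasing $\eta$ sequences from $\kappa$. For sets of ordinals $y\of z$, let $\pi_{yz}=e_z^{-1}\circ e_y$.

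\begin{definition}
A \emph{$\kappa$ system} on $\lambda$ assigns to each countable $y\of\lambda$ a $\kappa$-complete ultrafilter $U_y$ on $[\kappa]^{\ot(y)}$, in such a way that $U_z$ projects to $U_y$ under $s\mapsto s\circ\pi_{yz}$ whenever $y\of z$. It is \emph{narrow} if it uses fewer than $\lambda$ distinct ultrafilters.
\end{definition}

Narrowness is what will allow the system to be reinterpreted with $h$ in place of $g$. We obtain a narrow system by reflection, using the following iteration theorem. A forcing is of \emph{Prikry type} if it carries a suborder $\leq^*$, of direct extension, such that each statement is decided by a direct extension of any given condition.

\begin{fact}[Gitik {\cite[Section 6.3]{Git10}}; see also {\cite[Section 2]{GK23}}]\label{gitik}
Let $\P$ be an Easton support iteration, in Gitik's sense, of Prikry type forcing notions. Suppose that each nontrivial stage $\alpha$ is inaccessible, that $|\P_\alpha|<\alpha$, and that the direct extension order at stage $\alpha$ is ${<}\alpha$ closed. Then for each such $\alpha$ the tail $\P/\P_\alpha$ is of Prikry type, with a ${<}\alpha$ closed direct extension order. In particular, the tail adds no bounded subsets of $\alpha$.
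\end{fact}

\begin{lemma}\label{prepare}
Suppose that $\kappa$ is a supercompact limit of supercompact cardinals. There are forcing extensions $K\of K[g]\of W$ and cardinals $\lambda<\rho<\kappa$ such that:
\begin{enumerate}
\item $\lambda$ is inaccessible in $K$, and $g$ is generic for a $(\lambda,\rho)$ collapse of $K$ that adds a Prikry sequence to $\lambda$.
\item $W$ is a forcing extension of $K[g]$ with no new subsets of $\rho$.
\item In $W$, the cardinal $\kappa$ is inaccessible and there is a narrow $\kappa$ system on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the original universe $V_0$. By recursion on $\tau<\kappa$, let $\alpha_\tau$ be the least inaccessible above $\sup_{\sigma<\tau}\rho_\sigma$. Let $\lambda_\tau$ be the least supercompact above $\alpha_\tau$, and let $\rho_\tau$ be the least weakly compact above $\lambda_\tau$. All of these are below $\kappa$.

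Let $\P$ be the iteration of length $\kappa$ as in Fact~\ref{gitik} that acts at stage $\alpha_\tau$ in three steps. The first is a ${\leq}\alpha_\tau$ closed Laver preparation \cite{Lav78}, of size $\lambda_\tau$, making the supercompactness of $\lambda_\tau$ indestructible by ${<}\lambda_\tau$ directed closed forcing. The second is $\Col(\lambda_\tau,{<}\rho_\tau)$, and the third is Prikry forcing at $\lambda_\tau$. Every extension in the first two steps counts as direct.

Let $W=V_0[G]$ be an extension by $\P$. For any $\tau$, statements 1 and 2 hold with $\lambda=\lambda_\tau$ and $\rho=\rho_\tau$. Here $K$ is the model just after the Laver preparation at stage $\alpha_\tau$, and $g$ is the generic for the remaining two steps. Also $\kappa$ stays inaccessible, as $\P$ is $\kappa$-c.c.\ and its tails add no bounded subsets of their first stages. It remains to find $\tau$ such that $\lambda_\tau$ carries a narrow $\kappa$ system.

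Let $i:V_0\to M$ be a $\beth_\omega(\kappa)$ supercompactness embedding. Then $i(\P)$ factors as $\P$ followed by a tail whose first stage is above $\beth_\omega(\kappa)$. Force over $W$ to add a generic $T$ for the tail, and lift the embedding to $i:W\to W^*=M[G][T]$. By Fact~\ref{gitik} and the closure of $M$, the models $W$ and $W^*$ have the same $V_{\kappa+\omega}$. The restriction of $i$ to this set belongs to $W^*$, since its restriction to the relevant names belongs to $M$.

Let $\lambda^*$ be the $\kappa$th term of $i(\langle\lambda_\tau\mid\tau<\kappa\rangle)$. For countable $y\of\lambda^*$ in $W^*$, put
\[
u_y=\{A\in W\mid A\of[\kappa]^{\ot(y)}\text{ and }e_y\in i(A)\}.
\]
The map $y\mapsto u_y$ is in $W^*$, so each $u_y$ is in $W$, where it is a $\kappa$-complete ultrafilter. If $y\of z$, then $u_z$ projects to $u_y$, because $e_y=e_z\circ\pi_{yz}$ and $i$ fixes $\pi_{yz}$. Consequently $y\mapsto i(u_y)$ is in $W^*$ an $i(\kappa)$ system on $\lambda^*$. It takes at most $2^{2^\kappa}<\lambda^*$ values. By elementarity, some $\lambda_\tau$ carries a narrow $\kappa$ system in $W$.
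\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $K$, $g$, $W$, $\lambda$ and $\rho$ from Lemma~\ref{prepare}. In $W$, list the ultrafilters of a narrow system as $\langle U^\tau\mid\tau<\mu\rangle$ with $\mu<\lambda$, where $U^\tau$ is on $[\kappa]^{\eta_\tau}$. Let $f(y)$ be the index of $U_y$. Let $E$ be the set of triples $(\sigma,\tau,\pi)$ such that $\pi:\eta_\sigma\to\eta_\tau$ is increasing and $U^\tau$ projects to $U^\sigma$ under $s\mapsto s\circ\pi$.

Both $E$ and $\langle\eta_\tau\mid\tau<\mu\rangle$ are coded by bounded subsets of $\lambda$, so they lie in $K$. The function $f$ is coded by a subset of $\rho$, so it has a name $\dot f$ in $K$. Some $b\in g$ forces that $\dot f$ maps the countable subsets of $\lambda$ into $\mu$ and that
\begin{equation}\label{cohere}
\eta_{\dot f(y)}=\ot(y)\qquad\text{and}\qquad(\dot f(y),\dot f(z),\pi_{yz})\in E\ \text{ whenever }y\of z.
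\end{equation}

Let $V$, $c$ and $h$ be as in Lemma~\ref{twist} for this $b$. Let $I$ be the set of countable subsets of $\lambda$ in $K[h]$, and let $f^*$ be the value of $\dot f$ by $h$. Since $b\in h$, the function $f^*$ satisfies (\ref{cohere}) on $I$. By statement 1 of Lemma~\ref{twist}, the set $I$ is countably directed under inclusion in $V[c]$.

The model $V[c]$ is an extension of $W$ by forcing of size less than $\kappa$. By \cite{LS67}, each $U^\tau$ generates there a $\kappa$-complete ultrafilter on $([\kappa]^{\eta_\tau})^W$. For $y\in I$, let $M_y$ be the ultrapower of $V[c]$ by the ultrafilter generated by $U^{f^*(y)}$. By (\ref{cohere}), the projections $s\mapsto s\circ\pi_{yz}$ induce commuting elementary embeddings $M_y\to M_z$ for $y\of z$. Let $j:V[c]\to\Nbar$ be the embedding into the direct limit, and let $k_y:M_y\to\Nbar$ be the factor maps.

Every countable subset of $\Nbar$ lies in the range of a single $k_y$. Each $M_y$ is well-founded and closed under $\omega$ sequences. Therefore $\Nbar$ is well-founded, we may take it to be transitive, and $\Nbar^\omega\of\Nbar$. The embedding $j$ fixes every ordinal below $\kappa$.

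Let $s_y=k_y([\mathrm{id}])$. This is an increasing sequence of ordinals of length $\ot(y)$. It belongs to the image under $j$ of the set $([\kappa]^{\ot(y)})^W\in V$, so $s_y\in N$. Moreover $s_y=s_z\circ\pi_{yz}$ for $y\of z$. Hence there is an increasing function $e:\lambda\to\ORD$ with $e\circ e_y=s_y$ for all $y\in I$. In particular, $e[y]\in N$ for all $y\in I$.

Suppose that $N\of V$. If $a\in V$ is countable, then $e^{-1}[a]\of y$ for some $y\in I$, and so $a\cap e[\lambda]=a\cap e[y]$ is in $V$. By the $\omega_1$ approximation property, $e[\lambda]\in V$. Its increasing enumeration $e$ is then in $V$ as well. But now every $y\in I$ is in $V$, being the preimage under $e$ of $e[y]$. This contradicts statement 2 of Lemma~\ref{twist}.

So $N\not\of V$. In particular $j$ is not the identity, so one of the ultrafilters is nonprincipal. As it is $\kappa$-complete on a set of size $\kappa$, we have $\cp(j)=\kappa$.
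\end{proof}

The embedding just constructed meets every hypothesis of the theorem of \cite{Ham03} for $\delta=\omega_1$, except that $\Nbar$ is closed only under sequences of length less than $\delta$. We have not tried to minimize the large cardinal assumption.

One case is left undecided. A counterexample with $\delta>\omega_1$ would have to violate the cover property at every uncountable regular cardinal below $\delta$, and it would also have to violate the hypothesis of Remark~\ref{variant}.

\begin{question}
If $\delta>\omega_1$, can the $\nu$ cover property be omitted from the Main Theorem?
\end{question}

\end{document}
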